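\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\newcommand\defn[1]{{\bf #1}}
\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\Tr}{Tr}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\FF{{\mathbb F}}
\newcommand\Aff{{\mathbb A}}
\newcommand\xx{{\mathbf x}}

\begin{document}
\pagestyle{plain}

\title{Laurent expansion, Knutson ideals, and squarefree degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $f$ be a polynomial whose initial term is squarefree. Knutson proved
  that every scheme built from $\{f=0\}$ by taking components, intersections
  and unions has a Stanley-Reisner initial scheme. The existing proofs split
  the Frobenius map, degenerate the splitting, and lift the result to
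  characteristic $0$.

  We give a direct proof that works over any integral domain. Arrange that
  $\init f=x_1\cdots x_n$, and send each polynomial $g$ to the polynomial
  part of the Laurent series $g\,x_1\cdots x_n/f$. This one linear bijection
  takes the ideal of each of the schemes onto its initial ideal. Checking
  this requires two short lemmas about leading terms.

  The same map gives the rest of Knutson's theorem: it identifies the
  compatibly split ideals, and it gives a formula for his constructible
  bijection of affine space. When $f$ is monic the conclusion holds over
  $\ZZ$, which answers a question of his.
\end{abstract}

\maketitle

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction, and statement of results}

Let $A$ be an integral domain, and fix a term order on
$S=A[x_1,\ldots,x_n]$. Write $\init g$ for the largest term of a nonzero
$g$, and $\init I$ for the $A$-span of the initial terms of an ideal $I$.
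For $F\subseteq\{1,\ldots,n\}$ put $x_F=\prod_{i\in F}x_i$, and put
$\xx=x_1\cdots x_n$. A \defn{Stanley-Reisner ideal} is one generated by
some of the $x_F$; we allow $0$ and $S$.

Following \cite{CV}, define the \defn{Knutson ideals} of $f\in S$ to be the
smallest family of ideals such that
\begin{itemize}
\item $\langle f\rangle$ is in the family;
\item if $I$ and $J$ are in it, so are $I+J$ and $I\cap J$;
\item if $I$ is in it and $J$ is any ideal, then $I:J$ is in it.
\end{itemize}
When $A$ is Noetherian, each prime component of $I$ has the form $I:g$.
So these ideals account for everything one can make from the hypersurface
$f=0$ by decomposing, intersecting and taking unions.

Over a perfect field of characteristic $p$, let $\Tr$ be the additive map
that sends a term $c\,x^{pa}\xx^{p-1}$ to $c^{1/p}x^a$ and sends all other
terms to $0$. An ideal, or its subscheme, is \defn{compatibly split} by
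$\Tr(f^{p-1}\bullet)$ if this map takes the ideal into itself.

\subsection{Knutson's theorem}

Our subject is \cite[theorem 4]{K}. It is the central result of that paper,
and the applications there to matrix Schubert varieties and Kazhdan-Lusztig
varieties rest on it. We prove it in the following form.

\begin{Theorem}\label{thm:main}
  Use the lexicographic order with $x_1>\cdots>x_n$, and let
  $f\in\ZZ[x_1,\ldots,x_n]$ have initial term $c\,x_E$, where $c\neq0$.
  \begin{enumerate}
  \item Let $Y$ be defined by a Knutson ideal of $f$. Then $Y$ is reduced
    and $\init Y$ is a Stanley-Reisner scheme, over $\ZZ[1/c]$, over $\QQ$,
    and over $\FF_p$ for every $p\nmid c$.
  \item The same holds for any $Y\subseteq\Aff^n_{\FF_p}$, $p\nmid c$, that
    is compatibly split by $\Tr(f^{p-1}\bullet)$. If $Y\subseteq\Aff^n_\ZZ$
    is compatibly split modulo infinitely many $p$, then it holds over
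    $\QQ$ and modulo all but finitely many $p$.
  \item Over each of these fields, a single constructible bijection
    $\Aff^n\to\Aff^n$ takes every such $Y$ into $\init Y$.
  \end{enumerate}
\end{Theorem}

Knutson also assumes $\deg f=|E|$, and discards an unspecified finite set of
primes in (1). He asks whether $\init Y$ is reduced over $\ZZ$. By (1) it is
when $c=\pm1$; we know of no earlier proof of this. In general $c$ must be
inverted, as $f=c\,x_1x_2+x_2^2$ shows.

The proof in \cite{K} shows that the schemes $Y$ are compatibly split, that
this survives degeneration, and that the limiting splitting splits only
Stanley-Reisner ideals; the last step uses the finiteness theorem of
\cite{Schwede,KumarMehta}. It then passes from large $p$ to $\QQ$, and builds
the bijection from a sequence of geometric vertex decompositions \cite{KMY}.
Seccia \cite{Seccia} extended the statement on Knutson ideals to all fields,
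by extension of scalars and reduction mod $p$. The shortest treatment we know
of the characteristic $p$ step is due to Koley and Varbaro
\cite[section 3.1]{KV}, and avoids the finiteness theorem. It still has to be
combined with reduction mod $p$ to reach $\QQ$, and it does not address (3).

Our proof of (1) uses no Frobenius map, no passage from characteristic $p$ to
characteristic $0$, and no flat families. Frobenius enters only in (2), whose
statement mentions it. We neither use nor reprove the other theorems of
\cite{K} on point-counting and on degenerations of general splittings.

\subsection{A linear map taking ideals to their initial ideals}

Extend the term order to Laurent monomials, by clearing denominators.
Let $L$ be the set of formal sums $w=\sum_{a\in\ZZ^n}c_ax^a$, $c_a\in A$,
such that every nonempty set of monomials occurring in $w$ has a largest
element. For the lexicographic order, $L$ is the ring
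$A((x_n^{-1}))\cdots((x_1^{-1}))$ of iterated Laurent series. We need only the
basic properties of these \defn{Malcev-Neumann series}
\cite[section 2]{Xin}: $L$ is a domain, $\init(vw)=\init v\,\init w$, and
if $\init w=1$ then $w$ has the inverse $\sum_{k\geq0}(1-w)^k$.

The \defn{polynomial part} $[w]_+$ is the sum of the terms of $w$ that have no
negative exponent. It is a finite sum, because the monomials of $S$ are
well-ordered, so any infinite set of them contains an infinite increasing
sequence.

Now let $\init f=\xx$, and define
$$ u:=\xx/f\in L,\qquad\qquad T:S\to S,\quad T(g):=[gu]_+. $$
Since $\init u=1$, the $A$-linear map $T$ preserves initial terms. So it is
unitriangular in a well-ordered basis, hence bijective. Call an ideal $I$
\defn{$T$-squarefree} if the $A$-module $T(I)$ is a Stanley-Reisner ideal.
In that case
$$ \init I=T(I), $$
again because $T$ preserves initial terms.

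\begin{Theorem}\label{thm:T}
  Let $A$ be any integral domain, and let $\init f=\xx$ for any term order.
  Then $\langle f\rangle$ is $T$-squarefree. Sums and intersections of
  $T$-squarefree ideals are $T$-squarefree. If $I$ is $T$-squarefree, then $I$
  is radical, and $I:J$ is $T$-squarefree for every ideal $J$.
\end{Theorem}

One cannot run this induction with the weaker property ``$\init I$ is
Stanley-Reisner''; see section \ref{ssec:skew}. Since $T$ does not depend on
$I$, we also get the Gr\"obner basis concatenation of \cite[theorem 6]{K}
with no further argument.

\begin{Corollary}
  Such an $f$ has finitely many Knutson ideals, and any two of them satisfy
  $\init(I+J)=\init I+\init J$ and $\init(I\cap J)=\init I\cap\init J$.
\end{Corollary}

\subsection{Splittings, and points}

The remaining parts of theorem \ref{thm:main} come from the same map $T$.

\begin{Proposition}\label{prop:split}
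  Let $A$ be a perfect field of characteristic $p$, and $\init f=\xx$. An
  ideal is compatibly split by $\Tr(f^{p-1}\bullet)$ if and only if it is
  $T$-squarefree.
\end{Proposition}

The proof isolates one term by multiplying by a monomial and then iterating
the splitting. We take that device from \cite[section 3.1]{KV}, where it is
applied to polynomials and the standard splitting. The way we move the
splitting past $1/f$ is a familiar calculation with Cartier operators; see
e.g.\ \cite{BCCD}.

\begin{Proposition}\label{prop:points}
  Let $A$ be a field, and $\init f=\xx$ for the lexicographic order. There is
  a constructible bijection $\iota:\Aff^n\to\Aff^n$ that takes $V(I)$ into
  $V(\init I)$ for every $T$-squarefree ideal $I$.
\end{Proposition}

As in \cite{K}, the bijection translates one coordinate at a time. Here the
translations are read off from the polynomials $T^{-1}(x_F)$.

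\section{Proof of theorem \ref{thm:T}}\label{sec:T}

We have $T(fg)=\xx g$, so $T(\langle f\rangle)=\langle\xx\rangle$. A linear
bijection respects sums and intersections, and Stanley-Reisner ideals are
closed under both. Only the last sentence of the theorem remains.

Fix a $T$-squarefree ideal $I$, and let $M=T(I)$. A \defn{facet} is a maximal
set $F$ with $x_F\notin M$. Thus a monomial of $S$ lies outside $M$ exactly
when its variables all belong to one facet.

Let $L_F\subseteq L$ be the subring of series in the variables $x_i$, $i\in F$.
For $w\in L$, let $w|_F$ be the sum of those terms of $w$ that lie in $L_F$.
The map $w\mapsto w|_F$ is $L_F$-linear. Since $\init(u|_F)=1$, we may define
$$ \phi_F:S\to L_F,\qquad \phi_F(g):=\frac{(gu)|_F}{u|_F}. $$

\begin{Lemma}\label{lem:hom}
  If $F$ is a facet, then $\phi_F$ is a ring homomorphism that vanishes on $I$.
\end{Lemma}

\begin{proof}
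  Suppose $g\in I$ and $(gu)|_F\neq0$. After multiplying $g$ by a power of
  $x_F$, some term of $(gu)|_F$ has no negative exponent. This is a term of
  $T(g)\in M$ whose variables all belong to $F$, which is impossible.
  So $\phi_F(I)=0$.

  Plainly $\phi_F$ is additive and $\phi_F(1)=1$. Fix $h\in S$, and put
  $w=(h-\phi_F(h))\,u$. Then for all $g\in S$,
  \begin{equation}\label{eq:defect}
    (gw)|_F=\big(\phi_F(gh)-\phi_F(g)\,\phi_F(h)\big)\,u|_F.
  \end{equation}
  This vanishes for $g=1$ and for $g\in I$, and we must show that it always
  vanishes. Delete from $w$ every term in which some variable outside $F$ has
  a positive exponent, and call the result $w'$. Then $(gw)|_F=(gw')|_F$ for
  all $g\in S$, so it is enough to show that $w'=0$.

  If not, let $x^a$ be the largest monomial of $w'$. We have $a_i\leq0$ for
  all $i\notin F$, and since $w'|_F=0$, at least one of these $a_i$ is
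  negative. As $F$ is maximal, the monomial
  $$ m=x_F\prod_{i\notin F}x_i^{-a_i} $$
  lies in $M$. So $g=T^{-1}(m)$ lies in $I$, and $\init g=m$. The largest
  monomial of $gw'$ is $mx^a$, which lies in $L_F$. Hence $(gw')|_F\neq0$,
  although \eqref{eq:defect} vanishes on $I$.
\end{proof}

\begin{Lemma}\label{lem:detect}
  If $h\in S\setminus I$, then there is a facet $F$ such that
  $\phi_F(h)\neq0$ and $\init\phi_F(h)$ has no negative exponent.
\end{Lemma}

\begin{proof}
  Subtracting an element of $I$ from $h$ does not change any $\phi_F(h)$, so
  we may assume that no term of $T(h)$ lies in $M$. Then the variables of
  $\init T(h)=\init h=\init(hu)$ all belong to some facet $F$. Therefore
  $\init\phi_F(h)=\init\big((hu)|_F\big)=\init h$.
\end{proof}

\begin{proof}[End of the proof of theorem \ref{thm:T}]
  By the two lemmas, $I$ is the intersection of the prime ideals $\ker\phi_F$,
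  so it is radical. Given $J$, let $\mathcal F$ be the set of facets with
  $\phi_F(J)\neq0$. We claim that
  \begin{equation}\label{eq:colon}
    g\in I:J\qquad\Longleftrightarrow\qquad
    T(g)|_F=0\ \text{ for all }F\in\mathcal F.
  \end{equation}
  This says that $T(I:J)$ is the Stanley-Reisner ideal
  $\bigcap_{F\in\mathcal F}\langle x_i:i\notin F\rangle$.
  \begin{itemize}
  \item $\Longrightarrow$: If $gJ\subseteq I$ and $F\in\mathcal F$, then
    $\phi_F(g)=0$ because $L_F$ is a domain. So $(gu)|_F=0$, and its
    polynomial part $T(g)|_F$ is $0$ too.
  \item $\Longleftarrow$: Suppose $gh\notin I$ for some $h\in J$. As $I$ is
    radical, $g^Nh\notin I$ for every $N\geq1$. Apply lemma \ref{lem:detect}
    to each $g^Nh$. Some facet $F$ occurs for infinitely many $N$. For this
    facet $\phi_F(g)$ and $\phi_F(h)$ are nonzero, so $F\in\mathcal F$, and
    $$ \big(\init\phi_F(g)\big)^N\,\init\phi_F(h) $$
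    has no negative exponent for arbitrarily large $N$. Hence
    $\init\phi_F(g)=\init\big((gu)|_F\big)$ has no negative exponent. It is
    therefore a term of $T(g)|_F$, and $T(g)|_F\neq0$. \qedhere
  \end{itemize}
\end{proof}

\section{Proofs of propositions \ref{prop:split} and \ref{prop:points}}

\begin{proof}[Proof of proposition \ref{prop:split}]
  Write $\varphi=\Tr(f^{p-1}\bullet)$, and define $\sigma:L\to L$ by
  $\sigma(\sum c_ax^a)=\sum c_{pa}^{1/p}x^a$. Then
  $\Tr(g)=\sigma(\xx g)/\xx$, and $\sigma(f^pw)=f\sigma(w)$. So
  \begin{equation}\label{eq:conj}
    \varphi(g)\,u=\sigma(f^pgu)/f=\sigma(gu).
  \end{equation}
  Taking polynomial parts gives $T\varphi=\sigma T$. In particular
  $\varphi(1)=1$. Since $\sigma$ takes each Stanley-Reisner ideal into itself,
  $T$-squarefree ideals are compatibly split.

  Conversely, let $\varphi(I)\subseteq I$. The series
  $u=\sum_k(1-f/\xx)^k$, and with it $T$, is the same for all term orders with
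  $\init f=\xx$, so we may choose a convenient one. Give the variables
  nonnegative integer weights that make $\xx$ strictly heavier than the other
  monomials of $f$. (For the lexicographic order use $N^{n-1},\ldots,N,1$ with
  $N>\deg f$; in general see \cite[proposition 1.11]{Sturmfels}.) Compare
  monomials by weight first. As the terms of $(1-f/\xx)^k$ have weight at most
  $-k$, only finitely many monomials of any $gu$ now exceed a given one.

  Let $M$ be the Stanley-Reisner ideal generated by the radicals of all
  monomials occurring in elements of $T(I)$. Then $T(I)\subseteq M$. Equality
  will follow, by induction on the term order, if each monomial $x^b\in M$
  is the largest monomial of an element of $I$.

  Choose $g\in I$ and a monomial $x^a$ of $T(g)$ whose variables all divide
  $x^b$. Take $q=p^e$ so large that $x^{qb-a}\in S$, and that no monomial of
  $gu$ larger than $x^a$ has exponent vector congruent to $a$ modulo $q$.
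  Then $h=\varphi^e(x^{qb-a}g)$ lies in $I$. By \eqref{eq:conj},
  $hu=\sigma^e(x^{qb-a}gu)$, whose largest monomial is $x^b$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:points}]
  Let $\theta_F=T^{-1}(x_F)$, so $\theta_\emptyset=1$. The subring
  $S_i=A[x_{i+1},\ldots,x_n]$ is spanned by the monomials smaller than $x_i$,
  so $T(S_i)=S_i$. Let $F\subseteq\{i+1,\ldots,n\}$. The terms of
  $T(x_i\theta_F)$ divisible by $x_i$ add up to $x_iT(\theta_F)=x_ix_F$.
  Its other terms are smaller than $x_ix_F$, so they lie in $S_i$. Applying
  $T^{-1}$,
  \begin{equation}\label{eq:tri}
    \theta_F\in S_i\qquad\text{and}\qquad
    \theta_{F\cup\{i\}}-x_i\theta_F\in S_i.
  \end{equation}

  Given a point $v$, with coordinates in any extension field, put
  $F_n=\emptyset$. For $i=n,\ldots,1$ in turn, define
  $$ \iota(v)_i:=\frac{\theta_{F_i\cup\{i\}}(v)}{\theta_{F_i}(v)},
     \qquad\qquad
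     F_{i-1}:=\begin{cases}
       F_i\cup\{i\}&\text{if }\iota(v)_i\neq0,\\
       F_i&\text{otherwise.}
     \end{cases} $$
  By descending induction each $\theta_{F_i}(v)$ is nonzero, so this makes
  sense. The map $\iota$ is regular on each of the finitely many locally closed
  sets where $F_0$ is constant. By \eqref{eq:tri}, both $F_i$ and
  $\iota(v)_i-v_i$ depend only on $v_{i+1},\ldots,v_n$. So $\iota$ is
  bijective, and is inverted by solving for $v_n,\ldots,v_1$ in turn.

  Let $v\in V(I)$ with $I$ $T$-squarefree. Since $\theta_{F_0}(v)\neq0$, we have
  $\theta_{F_0}\notin I$, that is, $x_{F_0}\notin T(I)=\init I$. But $F_0$ is
  the set of nonzero coordinates of $\iota(v)$. Hence every monomial of the
  Stanley-Reisner ideal $\init I$ vanishes at $\iota(v)$.
\end{proof}

\section{Proof of theorem \ref{thm:main}}

Let $y=\xx/x_E$ be the product of the missing variables, and define $T$ over
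$\ZZ[1/c]$ using $\tilde f=c^{-1}yf$, whose initial term is $\xx$. The formula
for $T$ commutes with change of coefficients. So a $T$-squarefree ideal stays
$T$-squarefree under any homomorphism from its coefficient ring to a domain.
It suffices to show that the ideals in (1) and (2) are $T$-squarefree: they are
then radical with Stanley-Reisner initial ideals, and (3) is proposition
\ref{prop:points}.

\begin{proof}[Proof of part (1)]
  Sums, intersections and colons commute with inverting $c$, after which
  $\langle f\rangle=\langle\tilde f\rangle:y$. By theorem \ref{thm:T}, every
  Knutson ideal of $f$ is $T$-squarefree over $\ZZ[1/c]$, hence also over $\QQ$
  and over $\FF_p$ for $p\nmid c$.
\end{proof}

\begin{proof}[Proof of part (2)]
  Over $\FF_p$ we have $\Tr(\tilde f^{p-1}g)=\Tr(f^{p-1}y^{p-1}g)$. So an ideal
  compatibly split using $f$ is compatibly split using $\tilde f$, and is
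  $T$-squarefree by proposition \ref{prop:split}.

  Now let $I\subseteq\ZZ[x_1,\ldots,x_n]$ be compatibly split modulo infinitely
  many $p$. Take a monic Gr\"obner basis of $I$ over $\QQ$, and let $M$ be
  generated by its initial monomials. Choose a nonzero multiple $d$ of $c$ such
  that this basis lies in $I'=I[1/d]$. By the division algorithm, the monomials
  outside $M$ form a $\ZZ[1/d]$-basis of the quotient by $I'$, so
  $\init(I\bmod p)=M$ for all $p\nmid d$. For infinitely many $p$, then,
  $T(I\bmod p)=M$, and $M$ is Stanley-Reisner. If $g\in I'$, the coefficient in
  $T(g)$ of a monomial outside $M$ vanishes modulo all these primes, so it is
  $0$. Thus $T(I')\subseteq M$. Equality holds because each monomial of $M$ is
  the initial term of an element of $I'$. So $I'$ is $T$-squarefree.
\end{proof}

\section{Examples}

We use the lexicographic order throughout.

\subsection{The hyperbola}

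Let $f=x_1x_2-1$. Then $u=\sum_{k\geq0}(x_1x_2)^{-k}$, and
$\theta_{\{1\}}=x_1$, $\theta_{\{2\}}=x_2$, $\theta_{\{1,2\}}=f$. The bijection
$\iota$ fixes the line $v_2=0$, and elsewhere is
$(v_1,v_2)\mapsto(v_1-1/v_2,\,v_2)$. It takes the hyperbola onto the punctured
$x_2$-axis.

\subsection{The twisted cubic}

Let $f=(x_1x_3-x_2^2)(x_2x_4-x_3^2)$, so that
$$ u=\sum_{i,j\geq0}\left(\frac{x_2^2}{x_1x_3}\right)^i
   \left(\frac{x_3^2}{x_2x_4}\right)^j. $$
The two factors of $f$ generate a Knutson ideal $I$ with
$T(I)=\langle x_1x_3,x_2x_4\rangle$. Its four facets give the homomorphisms
$$ \begin{array}{c|cccc}
  F&\phi_F(x_1)&\phi_F(x_2)&\phi_F(x_3)&\phi_F(x_4)\\ \hline
  \{1,2\}&x_1&x_2&x_2^2/x_1&x_2^3/x_1^2\\
  \{2,3\}&x_2^2/x_3&x_2&x_3&x_3^2/x_2\\
  \{3,4\}&x_3^3/x_4^2&x_3^2/x_4&x_3&x_4\\
  \{1,4\}&x_1&0&0&x_4
\end{array} $$
The first three rows parametrize the cone over the twisted cubic, and the last
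parametrizes a plane. The ideal of the cone is $I:x_2$, and \eqref{eq:colon}
gives its initial ideal as
$$ \langle x_3,x_4\rangle\cap\langle x_1,x_4\rangle\cap\langle x_1,x_2\rangle
   =\langle x_1x_3,\ x_1x_4,\ x_2x_4\rangle. $$

\subsection{Squarefree initial ideals are not enough}\label{ssec:skew}

The ideal $I=\langle x_1x_2,\ x_1(x_3-1),\ x_2x_3\rangle$ defines two skew
lines together with the $x_3$-axis, which meets both. Its initial ideal
$\langle x_1x_2,x_1x_3,x_2x_3\rangle$ is Stanley-Reisner. Removing the axis
leaves
$$ I:\langle x_1,x_2\rangle=\langle x_1,x_3\rangle\cap\langle x_2,x_3-1\rangle, $$
whose initial ideal contains $x_3^2$ but not $x_3$. So $I$ is not
$T$-squarefree for any $f$.

\end{document}
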